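\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Semiclassical Instanton-Like Scattering with Half Suppression:
Massless SU(2) Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct complex classical solutions of four-dimensional SU(2) gauge
theory that describe instanton-like transitions from a small number of
gluons, $g^2n_i\to0$, to a state of order $1/g^2$ soft gluons. The
construction is an expansion in the inverse frequency of the incoming
waves, and the limiting exponent of the probability is obtained in closed
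form. As the final state approaches the sphaleron, the suppression factor
tends to $\exp(-S_0)$, where $S_0$ is the instanton action. The solutions
of Son and Tinyakov give $\exp(-2S_0)$ at $g^2n_i\to0$.
\end{abstract}

\section{Introduction}

Tunneling between neighboring vacua of SU(2) gauge theory has probability
$\exp(-2S_0)$ at zero energy, with $S_0=8\pi^2/g^2$ \cite{tHooft}. In
particle collisions the probability grows with energy \cite{RE}, and it is
still not known how much of the suppression survives at very high
energies. The standard semiclassical approach \cite{RT,RST} considers the
largest transition probability among initial states with at most $\nu/g^2$
particles,
\begin{equation}
 \sigma(E,\nu)\sim\exp\{-2S_0F(E,\nu)\}\;. \label{F}
\end{equation}
This quantity bounds the two-particle cross section from above, and is
conjectured to reproduce its exponent as $\nu\to0$. In the massless theory
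$F$ does not depend on $E$, by classical scale invariance.

Son and Tinyakov \cite{ST} found exact solutions of the massless theory
that describe transitions from particular coherent states. In their family
$\nu$ tends to zero only together with the final multiplicity $g^2n_f$,
and the probability then returns to $\exp(-2S_0)$. They pointed out that,
under two further assumptions, this would imply $F\to1$ at high energies,
and left the question open. Later numerical work in the SU(2)--Higgs
theory \cite{BLRRT} gave $F$ for spherically symmetric fields at finite
$E$ and $\nu$. Extrapolation to $\nu=0$ yielded an estimate up to a few
sphaleron masses and a lower bound on $F$ up to 250~TeV. The limit of
infinite energy has been worked out in two-dimensional models
\cite{LS,DL}.

There is also an old expectation that only half of the exponent survives.
It was first based on unitarity \cite{ZMS}, and then on Landau's method of
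singular trajectories \cite{VK,DP}. For the quantum mechanical double well
the latter gives exactly $\exp(-S_0)$ at the top of the barrier. Diakonov
and Petrov \cite{DP} conjectured the corresponding relation for the
Yang--Mills field. They treated the field equations in the limits of low
and high energy, and a rescaling rule for the intermediate region was
proposed in ref.~\cite{JSZ}. In this method the energy jumps at a
singularity of the field, which takes the place of the incoming particles.

In this paper we obtain half suppression from regular solutions that
contain the incoming gluons. We follow the strategy of ref.~\cite{ST},
which is to construct a solution first and read off its initial state
afterwards. The difference is that we fix the conformal energy of the final
state instead of its energy. The transformation
\[
 t\pm r=R\tan\frac{\tau\pm\chi}{2}
\]
maps Minkowski space onto the region $|\tau|+\chi<\pi$ of
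$\mathbb{R}\times S^3$, where $\chi$ is the polar angle on the unit sphere
and $R$ is an arbitrary length. The plane $t=0$ becomes the sphere
$\tau=0$, and past null infinity becomes the cone $\chi=\pi+\tau$.
Translations of $\tau$ are generated by the conserved charge
\[
 H=\int_{t=0}\!d^3x\,\frac{R^2+r^2}{2R}\,T_{00}\;.
\]
We calculate
\begin{equation}
 \sigma_a(\cE)=\sum_b|\bra{b}P_{\cE}S\ket{a}|^2\;, \label{sigma a}
\end{equation}
where $\ket a$ is a normalized coherent in-state, $P_\cE$ projects onto
$H=\cE$, and the sum runs over states on the other side of the barrier.
The total transition probability from $\ket a$ is at least
$\sigma_a(\cE)$.

The saddle point conditions for \eq{sigma a} follow as in
refs.~\cite{RST,ST}. In the representation
$P_\cE\propto\int d\xi\,e^{i\xi(H-\cE)}$, the saddle point $\xi=2iT$
supplies a factor $e^{2\cE T}$ and inserts $e^{-TH}$ into the amplitude.
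The field therefore lives on a contour ABCD in the complex $\tau$ plane.
The part AB runs in real time from past null infinity to $\tau=0$, the part
BC descends to $\Im\tau=-T$, and CD is parallel to the real axis. Two
conditions are imposed:
\begin{enumerate}
\item[i)] The positive-frequency amplitudes $f_{\bf k}$ of the incoming
field are the parameters of $\ket a$, so that
$n_i=\int d{\bf k}\,|f_{\bf k}|^2$. The negative-frequency amplitudes
$\bar f_{\bf k}$ are unconstrained.
\item[ii)] On CD the field is real, has $H=\cE$, and lies beyond the
barrier.
\end{enumerate}
The probability is then
\begin{equation}
 \sigma_a(\cE)\sim\exp\Bigl\{2\cE T-2\Im S
 +\Re\!\int\! d{\bf k}\,\bar f_{\bf k}f_{\bf k}-n_i\Bigr\}\;, \label{prob}
\end{equation}
where $S$ now denotes the action along the contour.

Our solutions are labeled by $R$, a large integer $\mu$, and a number
$0<\epsilon<1$ defined by $\cE=3\pi^2\epsilon/g^2$. The value $\epsilon=1$
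is the sphaleron on $S^3$. The final gluons have momenta of order $1/R$ and
the incoming ones of order $\mu/R$. Taking $g\to0$ first and then
$\mu\to\infty$ at fixed $\epsilon$, we find
\begin{equation}
 g^2n_i\to0\;,\qquad
 -\frac{\ln\sigma_a}{S_0}\;\to\;1+\sqrt{1+\sqrt\epsilon}\,
 \bigl[{\bf E}(\kappa)-\sqrt\epsilon\,{\bf K}(\kappa)\bigr]\;,
 \label{result}
\end{equation}
where ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals and
$\kappa^2=(1-\sqrt\epsilon)/(1+\sqrt\epsilon)$. The right-hand side
decreases from 2 at $\epsilon=0$ to 1 at $\epsilon=1$. It follows that
\begin{equation}
 F(\nu)\le\tfrac12\qquad\mbox{for every }\nu>0\;. \label{bound}
\end{equation}
The function in \eq{result} is the Landau exponent of the double well
\cite{DP}. What is new is that it governs a scattering process of the
four-dimensional theory with a small number of incoming gluons.

In sect.~2 we reduce the field to one soft and one hard mode, and prove
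that the reduced equations have the required solution. In sect.~3 we
estimate the effect of the other modes, find the initial state and
calculate the probability. These estimates are those of an asymptotic
expansion at large $\mu$, for which we give no rigorous remainder bound. As
in refs.~\cite{ST,BLRRT}, we neglect the running of the coupling and assume
that a solution obeying i) and ii) contributes to the path integral.
Sect.~4 contains our conclusions.

\section{Two-mode model}

In the gauge $A_\tau=0$ the action on $\mathbb{R}\times S^3$ is
\[
 S=\frac1{2g^2}\int(\dot A^2-B^2)\;,\qquad
 B^a=\curl A^a-\tfrac12\varepsilon^{abc}A^b\times A^c\;.
\]
We regard $A^a_i$ as a tensor by means of the left-invariant orthonormal
frame
\begin{equation}
 \theta^a=n^a\,d\chi+\sin\chi\,\bigl[\cos\chi\,dn^a
 +\sin\chi\,(n\times dn)^a\bigr]\;,\qquad \curl\theta^a=2\theta^a\;,
 \label{frame}
\end{equation}
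where $n={\bf x}/r$. The field $A={\bf 1}$ is the Levi-Civita connection,
so the covariant curl in this field is the ordinary curl of a tensor. On
symmetric, traceless, transverse tensors the curl has eigenvalues $\pm\mu$,
$\mu=3,4,\dots$, each with multiplicity $\mu^2-4$. Let $Y$ be a real tensor
of this kind with $\curl Y=+\mu Y$, normalized so that the average of
$\tr Y^2$ over the sphere is 3. We put
\begin{equation}
 A=\bigl(1+q(\tau)\bigr){\bf 1}+u(\tau)\,Y\;. \label{ansatz}
\end{equation}
Gauss's law holds identically, because $Y$ is symmetric and transverse. The
magnetic field is
\[
 B=(1-q^2){\bf 1}+(\mu+q)\,uY-u^2\bigl(Y^2-\tfrac12{\bf 1}\tr Y^2\bigr)\;,
\]
and hence
\begin{equation}
 \dot A^2-B^2=3\bigl[\dot q^2-(1-q^2)^2\bigr]
 +\bigl[\dot u^2-\Omega^2u^2\bigr]\tr Y^2+O(\mu u^3)\;, \label{lagr}
\end{equation}
with $\Omega^2=\mu^2+1+2\mu q$. In this section we keep the terms written
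out. They give
\begin{equation}
 \ddot q=2q(1-q^2)-\mu u^2\;,\qquad \ddot u=-\Omega^2u\;, \label{eom}
\end{equation}
with the conserved energy
\begin{equation}
 \epsilon=\dot q^2+(1-q^2)^2+h\;,\qquad h=\dot u^2+\Omega^2u^2\;.
 \label{energy}
\end{equation}
A tunneling coordinate coupled to one oscillator was used as a model of
collisions in ref.~\cite{BCRR}. Here the coupling is dictated by the gauge
theory.

At $u=0$ we have the familiar double well \cite{sphere}. The points
$q=-1$ and $q=1$ are vacua with winding numbers 0 and 1, and $q=0$ is the
sphaleron. Two solutions will be needed. The first is the singular
instanton of zero energy,
\begin{equation}
 q_0=-i\cot z\;,\qquad z=\tau-\tau_*\;, \label{q0}
\end{equation}
which tends to $-1$ far above the pole $\tau_*$. The second is the real
L\"uscher--Schechter solution \cite{LuSch} in the other well,
\begin{equation}
 Q=q_+\,{\rm dn}\bigl(q_+(\tau-\tau_C);\sqrt{1-\kappa^2}\,\bigr)\;,\qquad
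 q_\pm=\sqrt{1\pm\sqrt\epsilon}\;. \label{Q}
\end{equation}
On the vertical line above the point C it grows from $q_+$ to infinity, and
it has a pole with the same residue $-i$. The two solutions have different
energies, so one is not a continuation of the other. However, $u$ has a
logarithmic branch point at the pole, and $h$ changes when the contour goes
around it. We use this to join $q_0$ to $Q$.

We place the pole slightly below the real axis and slightly before B:
\begin{equation}
 \tau_*=-\delta-i\eta\;,\qquad \delta=\mu^{-2/5}\;,\qquad
 \eta=\frac{3\ln\mu}{4\mu}\;. \label{params}
\end{equation}
Throughout, $d=|\sin z|$. We now show that for large $\mu$ there is a
solution of eqs.~(\ref{eom}) with energy $\epsilon$ which is regular on the
contour, is real on CD, and has data at C exponentially close to those of
$Q$. On AB, that is for $-\pi\le\tau\le0$, it has the form
\begin{equation}
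 q=-i\cot\zeta\;,\qquad \dot\zeta-1=O(d/\mu)\;,\qquad
 \zeta-z=O(|z|^2/\mu)\;, \label{soft}
\end{equation}
\begin{equation}
 u=u_++u_-\;,\qquad u_+=O(\mu^{-5/4}/d)\;,\qquad u_-=O(\mu^{-3/4}d)\;,
 \label{hard}
\end{equation}
where $u_\pm$ oscillate as $e^{\mp i\mu\tau}$.

Define $\zeta$ by $q=-i\cot\zeta$. Then \eq{energy} reads
\begin{equation}
 \dot\zeta^2=1-(\epsilon-h)\sin^4\zeta\;. \label{zeta}
\end{equation}
The equation $u''+(\mu^2+1-2i\mu\cot\zeta)u=0$, where a prime means
$d/d\zeta$, has the exact solutions
\[
 u_1=e^{i\mu\zeta}\sin\zeta\;,\qquad u_2=u_1J\;,\qquad
 J=\int_{-i\infty}^\zeta\frac{X\,d\zeta}{\sin^2\zeta}\;,\qquad
 X=e^{-2i\mu\zeta}\;,
\]
whose Wronskian is one. We write $u=\alpha u_2+\beta u_1$ and
$\dot u=\alpha u_2'+\beta u_1'$. Substitution gives
\begin{gather*}
 h=\beta^2/X+2\alpha\beta\,h_{12}+\alpha^2h_{22}\;,\qquad
 h_{12}=i\mu+\cot\zeta+J/X\;,\\
 h_{22}=J^2/X+2(i\mu+\cot\zeta)J+X/\sin^2\zeta\;,
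\end{gather*}
and the second of eqs.~(\ref{eom}) becomes, without approximation,
\begin{equation}
 \dot\alpha=(\dot\zeta-1)(\alpha h_{12}+\beta/X)\;,\qquad
 \dot\beta=-(\dot\zeta-1)(\beta h_{12}+\alpha h_{22})\;. \label{ab}
\end{equation}

For $\Re\zeta\ge0$ we use the branch $J_R$ whose integration path passes to
the right of $\zeta=0$. For $\Re\zeta\le0$ we use the branch $J_L$ whose
path passes between $-\pi$ and $0$. In either case the path can be chosen
to descend from $\zeta$ while staying at distance of order $d$ or more from
the poles. Since $\mu d\gg1$, integration by parts gives
\begin{equation}
 J=\frac{iX}{2\mu\sin^2\zeta}\Bigl[1+O\Bigl(\frac1{\mu d}\Bigr)\Bigr],\quad
 h_{12}=i\mu+O\Bigl(\frac1d\Bigr),\quad
 h_{22}=O\Bigl(\frac{|X|}{\mu d^3}\Bigr). \label{J}
\end{equation}
The two branches differ by the residue, $J_R-J_L=2\pi i(-2i\mu)=4\pi\mu$.
When we change branches above the pole, $\alpha$ is unchanged and
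\begin{equation}
 \beta_L=\beta_R+4\pi\mu\,\alpha\;. \label{jump}
\end{equation}
If $\beta_R$ is negligible, the hard mode therefore has energy
$h\approx2i\mu\alpha\beta_L=8\pi i\mu^2\alpha^2$ on the initial side. We
want this to be all of $\epsilon$, so we aim at $\alpha=\alpha_0$, where
\begin{equation}
 \alpha_0^2=\frac{\epsilon}{8\pi i\mu^2}\;. \label{alpha}
\end{equation}
To control the errors, we follow the contour backwards in three steps.

{\it From C to $\zeta=-i\delta$.} At C we take $\dot q=0$, real $u$ and
$\dot u$, and the real value of $q$ near $q_+$ that gives total energy
$\epsilon$. The solution is then real on CD. Set $\tau=\tau_C+iy$ and, at
first, $q=Q$. We have $u_{yy}=\Omega^2u$ with $\Omega^2>0$. Thus $\Re u$
and $\Im u$ are arbitrary multiples of the even and the odd solution, both
positive and increasing for $y>0$. Since
\[
 \alpha=u_1\dot u-u_1'u=-iu_1\,[\,u_y+(\mu+q)u\,]\;,
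\]
the two real data can be chosen so that $\alpha=\alpha_0$ at
$\zeta=-i\delta$. The same formula gives $|u|\le|\alpha_0/(\mu u_1)|$
there, and hence $\beta=O(|X|\mu^{-2}\delta^{-2})$. On the whole segment
$u=O(e^{-\mu\delta})$. Restoring its effect on $q$ therefore changes
$\alpha$ only by an exponentially small amount.

{\it From $\zeta=-i\delta$ through $\delta+i\eta$ to $i\eta$.} Along this
broken line $|X|$ never decreases, and it ends at $\mu^{3/2}$. Suppose that
$|\alpha|\le2|\alpha_0|$ and $|\beta|\le\mu^{-1}\min(1,|X|)$, as is true at
the starting point. Then $h=O(\mu^{-1}+\mu^{-3/2}d^{-3})$, and \eq{zeta}
gives $\dot\zeta-1=O(d^4+\mu^{-3/2}d)$. Integrating eqs.~(\ref{ab}), we
find that $\alpha$ changes by the relative amount
$O(\mu\delta^5+\mu^{-1/2}\delta^2)=O(1/\mu)$. The term $\beta h_{12}$ has
the same relative effect on $\beta$, and the term $\alpha h_{22}$ adds at
most a constant times
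\[
 \frac{|X|}{\mu^2}\int\Bigl(d+\frac{\mu^{-3/2}}{d^2}\Bigr)|d\zeta|
 =O\Bigl(\frac{|X|\,\mu^{-5/2}}{\ln\mu}\Bigr)\;.
\]
So the assumed bounds are never reached, and they hold on the whole line.
We fix the origin of time by $\tau=-\delta$ at $\zeta=i\eta$. At this
point eqs.~(\ref{jump}) and (\ref{alpha}) give
\begin{equation}
 2i\mu\,\alpha\beta_L=\epsilon+O(1/\mu)\;. \label{product}
\end{equation}

{\it From $\tau=-\delta$ to $\tau=-\pi$.} Suppose that
$|2i\mu\alpha\beta-\epsilon|\le K/\mu$, and that $\mu|\alpha|$, $|\beta|$
and $\mu|\zeta-z|$ do not exceed $M$. Then $|X|$ is of order $\mu^{3/2}$,
and eqs.~(\ref{zeta}) and (\ref{J}) give
\begin{equation}
 |\dot\zeta-1|\le c_K\,d^3/\mu+c_M\,\mu^{-3/2}d\;, \label{left}
\end{equation}
where $c_K$ does not depend on $M$. By eqs.~(\ref{ab}),
\[
 \frac{d}{d\tau}(\alpha\beta)=(\dot\zeta-1)(\beta^2/X-\alpha^2h_{22})
 =O\bigl(\mu^{-5/2}+\mu^{-3}d^{-2}\bigr)\;.
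\]
The integral of this is $o(\mu^{-2})$, so \eq{product} persists if $K$ is
twice the constant implied there. Also, $\dot\alpha/\alpha$,
$\dot\beta/\beta$ and $\mu(\dot\zeta-1)$ are bounded in modulus by
$c_K+o(1)$. The remaining assumptions thus persist if $M$ is chosen large
enough in terms of $K$.

The bounds on $\dot\zeta$ in the last two steps give \eq{soft}, and
\eq{hard} follows with $u_+=\alpha u_2$ and $u_-=\beta u_1$. This
completes the construction.

\section{SU(2) model}

We now return to the full theory. In this section the sign $\lesssim$
ignores constants and powers of $\ln\mu$. By \eq{soft}, the soft field on
AB differs from the instanton by
\begin{equation}
 |q-q_0|\lesssim\frac{|z|^2}{\mu d^2}\;. \label{dq}
\end{equation}

The ansatz (\ref{ansatz}) leaves two kinds of terms in the field equations
unbalanced. One is cubic in $u$. The other, which is larger, is the part of
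the quadratic term that is not an SO(4) singlet. To make it harmless we
choose $Y$ to be spread evenly over the sphere. Draw $Y$ from the invariant
Gaussian distribution on its eigenspace, of dimension $D=\mu^2-4$. The
coefficient of $Y^2$ along a normalized non-singlet harmonic is a quadratic
form $(Y,{\cal M}Y)$ with zero mean, where ${\cal M}$ is a multiplication
operator. Its variance is at most of order $D^{-2}\,{\rm Tr}\,\Pi{\cal M}^2$,
where $\Pi$ is the projector onto the eigenspace. The kernel of $\Pi$ has
constant trace on the diagonal, so this variance is $O(1/D)$. For a typical
$Y$, therefore, the source in each non-singlet harmonic is weaker than the
singlet source $\mu u^2$ by a factor $1/\mu$. There are $O(\ell^2)$
harmonics at level $\ell$, and $\ell\lesssim\mu$.

The response to these sources can be estimated from the behavior of linear
waves near the pole. For $|z|\ll1/\ell$ the gradients are negligible. By
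eqs.~(\ref{eom}), the trace of a perturbation then behaves as $z^{-2}$ or
$z^3$, and its symmetric traceless part as $1$ or $z$. The antisymmetric
part is fixed by Gauss's law and the residual gauge freedom. For
$d\gg1/\ell$ geometrical optics applies, and the amplitude changes by the
color holonomy along the ray, at most as $d^{\pm1}$.

The coefficient of $z^3$ is the soft energy density. The passage around the
pole changes it by $O(1)$ in the singlet, and so by $O(1/\mu)$ in every
other harmonic. This leaves a free wave of amplitude
$\lesssim\mu^{-1}\ell^{-3}$ at $d\sim1/\ell$, which grows to at most
$\mu^{-1}\ell^{-2}$ at $d\sim1$. The traceless channel and the steady
source $\mu u_+u_-=O(1/\mu)$ give no more than this. The sum over harmonics
has root mean square $O(1/\mu)$, which is within the bound (\ref{dq}). The
sources $\mu u_\pm^2$ force waves smaller than $u_\pm$ by a factor of order
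$u_\pm$, even at resonance.

There is a choice in the free waves. Those of positive frequency with
$\ell>\sqrt\mu$ we put on the final side of the pole, where they decay
along BC and require only exponentially small changes of the real data at
C. This avoids their amplification by $e^{\ell\eta}$ on the initial side.
They displace the pole by $\mu^{-1}\ell^{-5}$ per harmonic, in total much
less than the hard wavelength, so \eq{jump} is not affected. With this
choice the correction to the ansatz is bounded in the mean by the estimates
(\ref{dq}) and (\ref{hard}) for $q-q_0$ and $u_+$. We include it with these
two terms below.

Consider next the initial state. As in ref.~\cite{ST}, we remove the
component of the field along the generators of past null infinity by a
gauge transformation $U$. The remaining angular components $\cA(\tau,n)$
are the limit of $rA_\perp$, and the advanced time is $t+r=-R\cot\tau$.
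Expand
\[
 \cA=\sum_m\cA_m(n)\,e^{-2im\tau}\;,\qquad
 \|\cA\|^2=\sum_m|m|\int\!d^2n\,|\cA_m|^2\;.
\]
The variable $e^{2i\tau}$ is a M\"obius function of $t+r$ that maps the
upper half plane onto the unit disk. Hence the positive-frequency part
$P_+\cA$ consists of the terms with $m>0$, and
\begin{equation}
 n_i=\frac{4\pi}{g^2}\,\|P_+\cA\|^2\;. \label{ni}
\end{equation}

For $u=0$, \eq{frame} shows that $U$ is a color rotation about $n$ through
the angle $\int(1+q)\,d\tau$. The two helicity components of $\cA$ are
$w_\pm-1$, where
\[
 w_\pm=(\cos\chi\pm iq\sin\chi)\,
 \exp\Bigl(\mp i\int_{-\pi}^\tau\! q\,d\tau\Bigr)\;,\qquad\chi=\pi+\tau\;.
\]
For $q=q_0$ this gives
\begin{equation}
 w_+=1-\frac{\sin^2\tau}{\sin^2z}\;,\qquad w_-=1\;. \label{w}
\end{equation}
We call this field $\cA^{(0)}$. It has period $\pi$, and it is bounded and
analytic for $\Im\tau\ge0$. So $P_+\cA^{(0)}=0$: the instanton, although
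large, contains no incoming particles.

A small change $\Delta A$ of the field changes $\cA$ by
\[
 \Delta\cA=U^{-1}(\sin\chi\,\Delta A_\perp-D_\perp\lambda)\,U\;,\qquad
 D_\parallel\lambda=\Delta A_\parallel\;.
\]
For the hard waves the two terms are of the same order. For the soft field
we take $\lambda=\int_{-\delta}^\tau(q-q_0)\,d\tau$. Another lower limit
would multiply $w_\pm$ by constants, which does not affect
$P_+\cA^{(0)}=0$. Since $U$ is complex, it rescales the color components
transverse to $n$ by factors of order $(d/\delta)^{\pm1}$. Also
$\sin\chi\lesssim d+\delta$. Let $\cA^{(1)}$ be the contribution of $u_-$,
and let $\cA^{(2)}$ be the rest of $\Delta\cA$. Eqs.~(\ref{hard}) and
(\ref{dq}) give
\begin{equation}
 |\cA^{(1)}|\lesssim\frac{\mu^{-3/4}}{\delta}=\mu^{-7/20}\;,\qquad
 |\cA^{(2)}|\lesssim\frac1{\mu\delta}+\frac{\delta^2\mu^{-5/4}}{d^2}\;.
 \label{sizes}
\end{equation}
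The frequencies involved are $\lesssim\mu$, so
\[
 \|\cA^{(1)}\|^2\lesssim\mu^{3/10}\;,\qquad
 \|\cA^{(2)}\|^2\lesssim\frac1{\mu\delta^2}+\delta^4\mu^{3/2}
 \lesssim\mu^{-1/10}\;.
\]
The first norm is large, but almost all of it is at negative frequencies.
Indeed, $Y$ is a trigonometric polynomial in $\chi$ of degree less than
$\mu$. Thus $\cA^{(1)}$ is the product of a carrier
$c\sim e^{i\mu\tau}Y$, which has no positive frequencies, and an envelope
$p$ with $|p|,|\dot p|\lesssim\mu^{-7/20}$. The Cauchy--Schwarz inequality
for the Fourier coefficients gives
\[
 \|P_+(pc)\|^2\lesssim\int|c|^2d\tau\int|\dot p|^2d\tau
 \lesssim\mu^{-7/10}\;.
\]
From \eq{ni} we obtain\footnote{The values of $\cA$ at the two ends of a
generator may differ by $O(1/\mu\delta)$. This produces the usual soft
gluon logarithm in $g^2n_i$, with coefficient $O(\mu^{-6/5})$. We cut it
off at a wavelength equal to $R$ times a large fixed power of $\mu$.}
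\begin{equation}
 g^2n_i\lesssim\mu^{-1/10}\;. \label{small}
\end{equation}

We also need the term $\int d{\bf k}\,\bar f_{\bf k}f_{\bf k}$ in
\eq{prob}. Up to a constant it equals $g^{-2}\langle\cA,P_+\cA\rangle$,
where $\langle\cA,\cA'\rangle=\int d\tau\,d^2n\;\cA\cdot\partial_\tau\cA'$.
This form pairs positive frequencies with negative ones. The norms above
therefore give
\[
 \langle\cA,P_+\cA\rangle=\langle\cA^{(0)},\Delta\cA\rangle
 +\langle\cA^{(1)},\cA^{(2)}\rangle+O(\mu^{-1/10})\;.
\]
In the two remaining terms the integrand is a color singlet, so the factors
$U$ cancel. Without these factors,
$|\partial_\tau\cA^{(0)}|\lesssim(d+\delta)/d^2$,
$|\partial_\tau\cA^{(1)}|\lesssim\mu^{1/4}d$ and
$|\cA^{(2)}|\lesssim1/(\mu d)$. The second term is thus
$\lesssim\mu^{-3/4}$. The largest contribution to the first comes from
$u_+$ near the pole, and is
\begin{equation}
 \lesssim\delta^2\mu^{-5/4}\int\frac{d\tau}{d^3}\lesssim\mu^{-1/20}\;.
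 \label{boundary}
\end{equation}
The last two terms of \eq{prob} are therefore $o(1/g^2)$ as $\mu\to\infty$.
The powers in \eq{params} were chosen to make all these estimates small at
once, and we have not tried to optimize them.

It remains to calculate the action. By eqs.~(\ref{eom}), the term of
\eq{lagr} quadratic in $u$ is the total derivative
$\partial_\tau(u\dot u)\tr Y^2$. Its boundary value is real at C and
contributes $\lesssim\mu^{-1/2}$ at null infinity. The cubic term
contributes $\lesssim\mu^{-3/4}$. The correction to the ansatz enters at
first order through a boundary term of the type (\ref{boundary}). Only the
action of $q$ survives.

On AB, the fraction $\varphi(\tau)$ of the sphere that belongs to Minkowski
space obeys $\dot\varphi=(2/\pi)\sin^2\tau$ and $\varphi(0)=1$. Write
\[
 \dot q^2-(1-q^2)^2=Z^2+2i\dot G\;,\qquad
 G=\tfrac13(1+q)^2(2-q)\;,
\]
where $Z=\dot q-i(1-q^2)=i(\dot\zeta-1)/\sin^2\zeta$. By \eq{soft},
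$\int|Z|^2d\tau\lesssim1/\mu$. Integration by parts gives
\[
 S_{AB}=\frac{6\pi^2i}{g^2}\Bigl[\,G(q_B)
 -\frac2\pi\int_{-\pi}^0\!G\sin^2\tau\,d\tau+o(1)\Bigr]\;.
\]
For $q=q_0$ the function $G$ contains only the harmonics $e^{2im\tau}$ with
$m\ge2$, so the integral vanishes. The difference (\ref{dq}) changes it by
$O(\delta^2+1/\mu\delta)$.

On BC the bounds of sect.~2 give $\int|h\,d\tau|\to0$. We may then use
$\dot q=-i\sqrt{(q^2-1)^2-\epsilon}$, with the Lagrangian
$2\dot q^2-\epsilon$, and find
\[
 S_{BC}=\frac{6\pi^2i}{g^2}\Bigl[\int_{q_+}^{q_B}\!
 \sqrt{(q^2-1)^2-\epsilon}\;dq+o(1)\Bigr]-\cE\tau_C\;.
\]
Since $\Im\tau_C=-T$, the last term cancels $2\cE T$ in \eq{prob}. The
action on CD is real. As $\mu\to\infty$ we have
$|q_B|\sim1/\delta\to\infty$, and the growing terms cancel between AB and
BC. Hence $-g^2\ln\sigma_a\to12\pi^2I(\epsilon)$, where
\[
 I(\epsilon)=\lim_{q_B\to\infty}\Bigl[\,G(q_B)
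 +\int_{q_+}^{q_B}\!\sqrt{(q^2-1)^2-\epsilon}\;dq\Bigr]\;.
\]
This is the difference of shortened actions that appears in Landau's
method, and it is evaluated as in ref.~\cite{DP}. Directly, $I(0)=4/3$. The
substitution $q\to q_+q_-/q$ gives
\[
 -2\,\frac{dI}{d\epsilon}
 =\int_{q_+}^\infty\!\frac{dq}{\sqrt{(q^2-1)^2-\epsilon}}
 =\int_0^{q_-}\!\frac{dq}{\sqrt{(q^2-1)^2-\epsilon}}\;.
\]
Therefore
\begin{equation}
 I=\frac23+\int_0^{q_-}\!\sqrt{(1-q^2)^2-\epsilon}\;dq
 =\frac23\Bigl\{1+q_+\bigl[{\bf E}(\kappa)
 -\sqrt\epsilon\,{\bf K}(\kappa)\bigr]\Bigr\}\;. \label{I}
\end{equation}
Together with \eq{small}, this is the result (\ref{result}).

The solution does connect different topological sectors. The Chern--Simons
number of the homogeneous field is $3G/4$, and we have just seen that it
vanishes on past null infinity as $\mu\to\infty$. On CD the field
oscillates about $q=1$, with $q\ge q_->0$. Its Chern--Simons number exceeds
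$1/2$, and its conformal energy is below that of the sphaleron.

As a check, consider small $\epsilon$. Eq.~(\ref{I}) gives
$I\approx\frac43-\frac\epsilon8\,[\ln(64/\epsilon)+1]$. The final state has
$n_f=\cE/2$ quanta of frequency 2, so to exponential accuracy
\begin{equation}
 \sigma_a\sim e^{-2S_0}\,\frac1{n_f!}
 \Bigl(\frac{96\pi^2}{g^2}\Bigr)^{n_f}\;. \label{check}
\end{equation}
Perturbation theory about the instanton gives the same answer. Below the
pole, $q_0-1\approx2e^{-2iz}$. For a mode of mass $6\pi^2/g^2$ and
frequency 2, and a pole on the real axis, this is a coherent wave with
$|b|^2=96\pi^2/g^2$. Its $n_f$-particle term is \eq{check}.

\section{Conclusion}

We have constructed solutions in which hard gluons of small amplitude give
up all their energy at a pole of the soft field. The soft field is an
instanton before the pole and a L\"uscher--Schechter solution after it. The
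number of initial particles can be made small independently of the final
state, which can be taken up to the top of the barrier. By \eq{I}, the
probability is
\[
 \sigma_a(\cE)\sim\exp\bigl\{-S_0-\tfrac12W(\cE)\bigr\}\;,\qquad
 W=\frac{12\pi^2}{g^2}\int_{-q_-}^{q_-}\!\sqrt{(1-q^2)^2-\epsilon}\;dq\;,
\]
where $W$ is the exponent for tunneling of the homogeneous field at
conformal energy $\cE$. This is the relation conjectured in ref.~\cite{DP},
with the conformal energy in place of the energy.

To obtain \eq{bound}, fix $\nu>0$. The component of $\ket a$ with more than
$\nu/g^2$ particles has squared norm at most $(e\,g^2n_i/\nu)^{\nu/g^2}$.
For large $\mu$ this is exponentially smaller than $\sigma_a$, so the
component can be dropped. Thus $\sigma(E,\nu)$ is at least $\sigma_a$ at
some energy, and by rescaling $R$ at every energy. Letting $\mu\to\infty$
and then $\epsilon\to1$ gives $F(\nu)\le1/2$.

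In ref.~\cite{ST} full suppression at high energy was shown to follow from
two assumptions: that the exponent at small $\nu$ does not depend on the
initial state, and that no other solution dominates. Our result shows that
they cannot both hold in the SU(2) theory.

The bound is one-sided. We have not maximized over initial states, and the
true value of $F(\nu\to0)$ may be smaller than $1/2$. The solutions are not
spherically symmetric, so they lie outside the class studied in
ref.~\cite{BLRRT}. To draw a conclusion about electroweak two-particle
collisions one would need both the conjecture of ref.~\cite{RT} and the
validity of the massless approximation at high energy, and we have
established neither. Finally, the construction does not carry over directly
to the $\phi^4$ model of ref.~\cite{ST}. There the hard modes obey a Lam\'e
equation with integer index, whose solutions are single-valued, so the jump
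(\ref{jump}) is absent.

\end{document}
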